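\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dX}{d_{\mathcal X}}
\newcommand{\dY}{d_{\mathcal Y}}

\begin{document}
\begin{frontmatter}

\title{A short proof of the Bernstein inequality for non-homogeneous iterated random functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bernstein type inequality of Fan, Alquier and Doukhan for separately Lipschitz functions of a non-homogeneous Markov chain, together with its three large deviation rates. The dependence is handled by resampling one innovation and adding up a telescoping sum. One explicit choice of weights in this sum gives all three rates, and no product of contraction coefficients has to be estimated. The proof also halves both parameters of the inequality. Finally, we deduce an explicit bound for averaged stochastic approximation.
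\end{abstract}

\begin{keyword}
Bernstein inequality; iterated random functions; coupling; stochastic approximation by averaging
\MSC primary 60J05; 60E15; secondary 60G42; 60F10
\end{keyword}

\end{frontmatter}

\section{Introduction}

Many time series and recursive algorithms are built by iterating random functions, see \cite{DF99}. When these functions contract in mean at a fixed rate, deviation inequalities for Lipschitz functions of the trajectory are due to Dedecker and Fan \cite{DF15} and to Dedecker, Doukhan and Fan \cite{DDF19}. Fan, Alquier and Doukhan \cite{FAD22} allowed the contraction coefficients to tend to $1$, as they do in stochastic approximation \cite{PJ92} and near a unit root \cite{PM07}. Non-homogeneous chains are studied under other assumptions in \cite{FF13,Z26}.

Our aim is a simpler proof of the central result of \cite{FAD22}: the Bernstein type bound \cite[Proposition 3.1]{FAD22}, including the underlying \cite[Lemma 2.1]{FAD22}. (We use the numbering of the arXiv version.) The original proof first computes the Lipschitz constants of the conditional expectations by backward induction. These constants are sums of products of contraction coefficients. They are estimated by taking logarithms, comparing with an integral, cutting the resulting series in two, and comparing with a second integral. Three regimes are then treated in turn.

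Here the backward induction is replaced by the resampling of one innovation, whose total effect on the trajectory is a telescoping sum. The telescoping works for \emph{any} weights satisfying a one-step inequality. We may therefore write down convenient weights and check that inequality, which removes the estimation of the sums of products altogether. The same weights serve in the three regimes. What remains is the classical proof of Bernstein's inequality, a step that we share with \cite{DF15,FAD22} and give in full.

The tools are known. The domination of each martingale difference by a variable independent of the past comes from \cite{DF15}. Couplings were used to bound martingale differences in \cite{CCKR07,CR09}, and the replacement of a single innovation underlies the dependence measures of Wu \cite{W05}. The telescoping is the usual drift argument \cite[Chapter 14]{MT93}, and comparing a recursion with a power of $k$ goes back at least to Chung \cite{C54}. For linear stochastic approximation, sums of products of this kind were already bounded in \cite[Lemma 1]{PJ92}. Our contribution is to combine these tools with the explicit weights \eqref{weights}.

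Section \ref{secLip} contains the only lemma. Section \ref{secDev} proves a Bernstein type bound with general weights, and the result of \cite{FAD22} follows as Theorem \ref{main}. Section \ref{secApp} gives an application.

\subsection{Notations}

The coordinates of $x\in\R^d$ are $x^{(1)},\dots,x^{(d)}$. We fix $p\in[1,\infty]$ and write $\|x\|_p$ for the $L^p$-norm, so that $\|x\|_\infty\le\|x\|_p\le d^{1/p}\|x\|_\infty$. The spaces $(\mathcal X,\dX)$ and $(\mathcal Y,\dY)$ are complete separable metric spaces. All maps are measurable, and relations between random variables hold almost surely.

\subsection{The class of iterated random functions}

Let $X_1,\varepsilon_2,\varepsilon_3,\dots$ be independent random variables, which we call the \emph{inputs}. Here $X_1$ takes values in $\mathcal X$, and each $\varepsilon_k$ has the law of a $\mathcal Y$-valued variable $\varepsilon$. The chain is defined by $X_k=F_k(X_{k-1},\varepsilon_k)$ for $k\ge2$, where
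\begin{align}
\E\big[\dX(F_k(x,\varepsilon),F_k(x',\varepsilon))\big]&\le\rho_k\,\dX(x,x'),\label{contract}\\
\dX(F_k(x,y),F_k(x,y'))&\le\tau_k\,\dY(y,y')+\xi_k\label{noise}
\end{align}
for all $x,x'\in\mathcal X$ and $y,y'\in\mathcal Y$, with $\rho_k\in[0,1)$ and $\tau_k,\xi_k\ge0$. The spread of the inputs is measured by
\[
G_{X_1}(x)=\E[\dX(x,X_1)]\qquad\text{and}\qquad G_\varepsilon(y)=\E[\dY(y,\varepsilon)].
\]

\subsection{Examples}

Three regimes are considered in \cite{FAD22}. For some $\rho\in(0,1)$ and $\eta>0$, and all $k\ge2$, they read
\begin{align}
\rho_k&\le1-\rho k^{-\alpha}, & \max\{\tau_k,\xi_k\}&\le\eta k^{-\alpha}, & &\alpha\in[0,1);\label{R1}\\
\rho_k&\le1-\rho k^{-\alpha}, & \max\{\tau_k,\xi_k\}&\le\eta, & &\alpha\in(0,1);\label{R2}\\
\rho_k&\le\rho, & \max\{\tau_k,\xi_k\}&\le\eta k^{-\alpha}, & &\alpha\in(0,1].\label{R3}
\end{align}
Typical examples are, in this order, stochastic approximation with steps of size $k^{-\alpha}$, auto-regression near a unit root, and a fixed contraction with vanishing noise. All three regimes are cases of the single condition
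\begin{equation}\label{R}
\rho_k\le1-\kappa k^{-a},\qquad\max\{\tau_k,\xi_k\}\le\eta k^{\beta-a},\qquad\kappa\in(0,1),\ a\in[0,1),
\end{equation}
with $(\kappa,a,\beta)$ equal to $(\rho,\alpha,0)$, $(\rho,\alpha,\alpha)$ and $(1-\rho,0,-\alpha)$ respectively.

\section{Lipschitz functions of the trajectory}\label{secLip}

Let $n\ge2$ and $X=(X_1,\dots,X_n)$. Consider $f:\mathcal X^n\to\R^d$ such that $f(X)$ is integrable and
\begin{equation}\label{lip}
\|f(x_1,\dots,x_n)-f(x_1',\dots,x_n')\|_p\le\sum_{j=1}^n\dX(x_j,x_j').
\end{equation}
Let $\F_k$ be the $\sigma$-field generated by the first $k$ inputs, with $\F_0$ trivial. Then
\[
S_n:=f(X)-\E[f(X)]=\sum_{k=1}^nM_k,\qquad M_k:=\E[f(X)|\F_k]-\E[f(X)|\F_{k-1}].
\]
We call weights $u_1,\dots,u_n$ \emph{admissible} if
\begin{equation}\label{adm}
u_n\ge1\qquad\text{and}\qquad u_{k-1}\ge1+\rho_ku_k,\quad 2\le k\le n.
\end{equation}
For instance, equality holds throughout \eqref{adm} for the weights used in \cite{FAD22},
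\[
K_{k,n}=1+\rho_{k+1}+\rho_{k+1}\rho_{k+2}+\dots+\rho_{k+1}\cdots\rho_n,\qquad K_{n,n}=1.
\]

\begin{lem}\label{lemma}
In points 1 and 2, let $u_1,\dots,u_n$ be any admissible weights.
\begin{enumerate}
\item If nonnegative numbers $e_k,\dots,e_n$ satisfy $e_j\le\rho_je_{j-1}$ for $k<j\le n$, then $e_k+\dots+e_n\le u_ke_k$.
\item We have $\|M_1\|_p\le u_1G_{X_1}(X_1)$ and, for $2\le k\le n$,
\[
\|M_k\|_p\le Z_k:=u_k\big(\tau_kG_\varepsilon(\varepsilon_k)+\xi_k\big).
\]
\item Assume \eqref{R} and put $m=(2/\kappa)^{1/(1-a)}$. Then the weights
\begin{equation}\label{weights}
u_k=\frac2\kappa\,\big(\max\{k,m\}\big)^a
\end{equation}
are admissible for every $n$, and $u_k\le mk^a$.
\end{enumerate}
\end{lem}

\noindent\emph{Proof.}
For point 1, add up the inequalities $e_{j-1}\le u_{j-1}e_{j-1}-u_je_j$, $k<j\le n$, and $e_n\le u_ne_n$, which follow from \eqref{adm}.

For point 2, fix $k$. Replace the $k$th input by a copy independent of all the inputs, keep the others, and call $X'$ the resulting trajectory. Then $\E[f(X')|\F_k]=\E[f(X)|\F_{k-1}]$, since on both sides the first $k-1$ inputs are fixed and the others are integrated out. Hence
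\[
M_k=\E[f(X)-f(X')|\F_k].
\]
Put $e_j=\E[\dX(X_j,X_j')|\F_k]$, which vanishes for $j<k$. At a time $j>k$ both trajectories use the same $\varepsilon_j$, which is independent of the earlier inputs and the copy. So \eqref{contract} gives $e_j\le\rho_je_{j-1}$. By \eqref{lip} and point 1,
\begin{equation}\label{Mk}
\|M_k\|_p\le e_k+\dots+e_n\le u_ke_k,
\end{equation}
the last inequality being trivial where $e_k=\infty$. If $k=1$, then $e_k=G_{X_1}(X_1)$. If $k\ge2$, then $e_k\le\tau_kG_\varepsilon(\varepsilon_k)+\xi_k$ by \eqref{noise}.

For point 3, view \eqref{weights} as a function of a real variable $k$. It is constant up to $m$, and beyond $m$ its slope is at most $(2/\kappa)am^{a-1}=a<1$. Thus $u_k-1\le u_{k-1}$. Moreover $(1-\rho_k)u_k\ge2$ by \eqref{R}. Therefore
\[
1+\rho_ku_k\le u_k-1\le u_{k-1}.
\]
Finally, $1\le u_k\le(2/\kappa)(mk)^a=mk^a$.\hfill\qed

\medskip

The next two remarks compare Lemma \ref{lemma} with \cite{FAD22}. They are not used in the sequel.

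\begin{rem}
All six points of \cite[Lemma 2.1]{FAD22} are recovered. By the Markov property, $\E[f(X)|\F_k]$ is a function $g_k(X_1,\dots,X_k)$, so the $M_k$ are the same as there. Take $u_k=K_{k,n}$. Our point 1, applied to two chains started at time $k$ from $x_k$ and $x_k'$ with common innovations, shows that $g_k$ is $K_{k,n}$-Lipschitz in $x_k$, and by \eqref{lip} it is $1$-Lipschitz in the other variables. This is the first point of that lemma. The second and third are \eqref{Mk} and our point 2, whose proofs are valid for any norm. Next, our point 1 with $e_j=\rho_{k+1}\cdots\rho_j$ shows that $K_{k,n}\le u_k$ for all admissible weights. Under \eqref{R} this gives the last three points, in the explicit form
\[
K_{1,n}\le m,\qquad K_{k,n}(\tau_k+\xi_k)\le2m\eta\,k^\beta\quad(2\le k\le n).
\]
The bounds of \cite{FAD22} under other moment conditions come from combining that lemma with published martingale inequalities. We do not repeat those deductions.
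\end{rem}

\begin{rem}
In the arXiv version of \cite{FAD22}, the estimation of $K_{k,n}$ starts from
\[
\ln(\rho_{k+1}\cdots\rho_{k+l})\le-\frac{\rho}{(1-\alpha)^2}\,\frac{l-1}{(k+l)^\alpha}.
\]
For $\rho_j=1-\rho j^{-\alpha}$ with $\alpha\in(0,1)$ and $k$ fixed, this fails for large $l$, since the left side is equivalent to $-\rho l^{1-\alpha}/(1-\alpha)$. Deleting $(1-\alpha)^2$ repairs the estimate without affecting the conclusions of their lemma. Our proof does not need it.
\end{rem}

\section{Deviation inequalities for $S_n$}\label{secDev}

Throughout this section we assume Bernstein's condition: for some $A_1,H_1>0$ and every integer $j\ge2$,
\begin{equation}\label{bern}
\E\big[G_\varepsilon(\varepsilon)^j\big]\le\frac{j!}2\,A_1H_1^{j-2}.
\end{equation}

\subsection{Bernstein type bound with general weights}

\begin{prop}\label{prop}
Let $u_1,\dots,u_n$ be admissible, and let $V,\delta>0$ satisfy
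\begin{equation}\label{Vd}
V^2\ge\sum_{k=2}^nu_k^2\big(\tau_k\sqrt{A_1}+\xi_k\big)^2,\qquad\delta\ge\max_{2\le k\le n}u_k(\tau_kH_1+\xi_k).
\end{equation}
Then, for all $y,z>0$,
\begin{equation}\label{general}
\PP\big(\|S_n\|_p\ge y+d^{1/p}z\big)\le\PP\big(u_1G_{X_1}(X_1)\ge y\big)+2d\,e^{-h(z)},
\end{equation}
where
\begin{equation}\label{h}
h(z):=\frac{z^2}{V^2+\delta z+V\sqrt{V^2+2\delta z}}\ \ge\ \frac{z^2}{2(V^2+\delta z)}.
\end{equation}
\end{prop}

Given Lemma \ref{lemma}, the argument is the classical one. Compare \cite[Chapter 2]{BLM13} for independent variables and \cite{D99} for martingales.

\medskip

\noindent\emph{Proof.}
Let $2\le k\le n$, $j\ge2$ and $\theta=2/j$. Minkowski's inequality and \eqref{bern}, followed by H\"older's inequality for a sum of two terms, give
\begin{align*}
\Big(\frac2{j!}\,\E[Z_k^j]\Big)^{1/j}
&\le u_k\Big(\big(\tau_k\sqrt{A_1}\big)^\theta(\tau_kH_1)^{1-\theta}+\xi_k^\theta\,\xi_k^{1-\theta}\Big)\\
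&\le\sigma_k^\theta\,\delta^{1-\theta},\qquad\text{where }\sigma_k=u_k\big(\tau_k\sqrt{A_1}+\xi_k\big).
\end{align*}
Each coordinate $M_k^{(i)}$ is centered given $\F_{k-1}$. Its modulus is at most $Z_k$, which is independent of $\F_{k-1}$. So, for $0<t<1/\delta$,
\[
\E\big[e^{\pm tM_k^{(i)}}\big|\F_{k-1}\big]\le1+\sum_{j\ge2}\frac{t^j}{j!}\E[Z_k^j]\le1+\frac{t^2\sigma_k^2}{2(1-t\delta)}\le\exp\Big\{\frac{t^2\sigma_k^2}{2(1-t\delta)}\Big\}.
\]
Put $T=M_2+\dots+M_n$. Successive conditioning and Markov's inequality yield
\[
\PP\big(\pm T^{(i)}\ge z\big)\le\exp\Big\{-tz+\frac{t^2V^2}{2(1-t\delta)}\Big\}.
\]
With $w=\sqrt{V^2+2\delta z}$ and $t=(1-V/w)/\delta$, the exponent equals
\[
-\frac{(w-V)^2}{2\delta^2}=-\frac{2z^2}{(w+V)^2}=-h(z).
\]
Since $\|S_n\|_p\le u_1G_{X_1}(X_1)+d^{1/p}\|T\|_\infty$, a union bound over the coordinates and the two signs proves \eqref{general}. The inequality in \eqref{h} follows from $Vw\le(V^2+w^2)/2=V^2+\delta z$.\hfill\qed

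\subsection{The bound of Fan, Alquier and Doukhan}

We now state \cite[Proposition 3.1]{FAD22} with its original constants. In the asymptotic statements, $f$ is any sequence of functions as in Section \ref{secLip}, one for each $n$.

\begin{thm}\label{main}
Assume \eqref{contract}, \eqref{noise} and \eqref{bern}. Set
\[
V_n^2=(1+A_1)\sum_{k=2}^n\big(2K_{k,n}(\tau_k+\xi_k)\big)^2,\qquad\delta_n=\max_{2\le k\le n}2K_{k,n}(\tau_kH_1+\xi_k),
\]
and $I_1(x)=d\,\PP\big(G_{X_1}(X_1)\ge x/(2K_{1,n})\big)$. For all $x>0$,
\begin{align}
\PP\big(\|S_n\|_p\ge d^{1/p}x\big)
&\le I_1(x)+2d\exp\bigg\{-\frac{(x/2)^2}{V_n^2\big(1+\sqrt{1+x\delta_n/V_n^2}\big)+\delta_nx/2}\bigg\}\label{B1}\\
&\le I_1(x)+2d\exp\bigg\{-\frac{(x/2)^2}{2V_n^2+\delta_nx}\bigg\},\label{B2}
\end{align}
where the exponentials are read as $0$ if $V_n=0$.

Suppose in addition that $\PP(G_{X_1}(X_1)\ge x)\le c^{-1}e^{-cx}$ for some $c>0$ and all $x>0$. Then the following hold for all $x>0$, with a constant $c_{p,d}>0$ that depends only on $p,d,\alpha,\rho,\eta,A_1,H_1$ and $c$.
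\begin{description}
\item[{[i]}] Under \eqref{R1},
\[
\limsup_{n\to\infty}\frac1n\ln\PP(\|S_n\|_p\ge nx)\le-c_{p,d}\min\{x,x^2\}.
\]
\item[{[ii]}] Under \eqref{R2} with $\alpha\in(0,1/2)$,
\[
\limsup_{n\to\infty}\frac1{n^{1-2\alpha}}\ln\PP(\|S_n\|_p\ge nx)\le-c_{p,d}\,x^2.
\]
\item[{[iii]}] Under \eqref{R3},
\[
\limsup_{n\to\infty}\frac1n\ln\PP(\|S_n\|_p\ge nx)\le-c_{p,d}\,x.
\]
\end{description}
\end{thm}

The proof gives slightly more. The bounds \eqref{B1} and \eqref{B2} remain true with $V_n/2$, $\delta_n/2$ and $I_1(x)/d$ in place of $V_n$, $\delta_n$ and $I_1(x)$. Also, the three rates are read off one inequality, \eqref{rate}, which is valid for every $n\ge2$.

\medskip

\noindent\emph{Proof.}
First take $u_k=K_{k,n}$. If $V_n=0$, then point 2 of Lemma \ref{lemma} gives $\|S_n\|_p\le K_{1,n}G_{X_1}(X_1)$, and both bounds follow. Otherwise, since $\tau_k\sqrt{A_1}+\xi_k\le\sqrt{1+A_1}\,(\tau_k+\xi_k)$, condition \eqref{Vd} holds for $(V,\delta)=(V_n/2,\delta_n/2)$, and so also for $(V_n,\delta_n)$. Proposition \ref{prop} with $y=z=x/2$ gives \eqref{B1} and \eqref{B2}.

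Next assume \eqref{R} and take the weights \eqref{weights}. Put
\[
C=m\eta\big(1+\max\{\sqrt{A_1},H_1\}\big),\qquad D=2Cd^{1/p},\qquad s_n=\sum_{k=1}^nk^{2\beta},
\]
and $\beta_+=\max\{\beta,0\}$. As $u_k\le mk^a$, condition \eqref{Vd} holds with $V^2=C^2s_n$ and $\delta=Cn^{\beta_+}$. Proposition \ref{prop} with $y=d^{1/p}z=nx/2$ gives
\begin{equation}\label{rate}
\PP(\|S_n\|_p\ge nx)\le c^{-1}e^{-cnx/(2m)}+2d\,e^{-L_n},\qquad L_n=\frac{n^2x^2}{2D(Ds_n+n^{1+\beta_+}x)}.
\end{equation}
In case [i], $\beta=0$ and $s_n=n$, so $L_n=nx^2/(2D(D+x))$. In case [ii], $\beta=\alpha$ and $s_n\le n^{1+2\alpha}$, so $L_n\ge n^{1-2\alpha}x^2/(2D^2+o(1))$, and the first term in \eqref{rate} is negligible at this scale. In case [iii], $\beta<0$ and $s_n=o(n)$, so $L_n\sim nx/(2D)$. All three claims follow, with
\[
c_{p,d}=\min\Big\{\frac c{2m},\ \frac1{2D(D+1)}\Big\}.
\]
This proves the theorem.\hfill\qed

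\section{Application to stochastic approximation by averaging}\label{secApp}

Let $\mathcal X=\mathcal Y=\R^d$ with the Euclidean distance, and let $p=2$. Let $\gamma,\lambda>0$ with $\gamma\lambda<1$, and let $A$ be a symmetric matrix with eigenvalues in $[\lambda,1/\gamma]$. The algorithm of \cite{PJ92} for the solution $x^*$ of $Ax=B$ is
\[
X_k=X_{k-1}-\frac\gamma{k^\alpha}\,(AX_{k-1}-B+\varepsilon_k),\qquad\overline X_n=\frac1n\sum_{k=1}^nX_k.
\]
We take $\alpha\in[0,1)$, a deterministic starting point $X_1=x_1$, and a centered noise satisfying \eqref{bern}. Then \eqref{contract} and \eqref{noise} hold with $\rho_k=1-\gamma\lambda k^{-\alpha}$, $\tau_k=\gamma k^{-\alpha}$ and $\xi_k=0$. We use the weights \eqref{weights} with $\kappa=\gamma\lambda$ and $a=\alpha$, so that $m=(2/(\gamma\lambda))^{1/(1-\alpha)}$.

The telescoping sum also controls the bias. Indeed, $e_k=\|\E X_k-x^*\|_2$ satisfies $e_k\le\rho_ke_{k-1}$, so point 1 of Lemma \ref{lemma} gives
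\[
\|\E\overline X_n-x^*\|_2\le\frac mn\,\|x_1-x^*\|_2.
\]
Now apply Proposition \ref{prop} to $f(X)=X_1+\dots+X_n$, with $V=m\gamma\sqrt{nA_1}$, $\delta=m\gamma H_1$ and $z=m\gamma nx$. Since $G_{X_1}(X_1)=0$, we may let $y$ tend to $0$. For all $n\ge2$ and $x>0$, we obtain
\[
\PP\Big(\|\overline X_n-x^*\|_2>\frac mn\|x_1-x^*\|_2+m\gamma\sqrt d\,x\Big)\le2d\exp\Big\{-\frac{nx^2}{2(A_1+H_1x)}\Big\}.
\]

\end{document}
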